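\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}\newcommand{\cQ}{\mathcal Q}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\tO}{\widetilde O}\newcommand{\fm}{\mathfrak m}\newcommand{\fe}{\mathfrak e}
\newcommand{\se}{\mathsf e}
\newcommand{\diver}{\operatorname{div}}\newcommand{\OT}{\operatorname{OT}}
\newcommand{\Id}{\operatorname{Id}}\newcommand{\Pois}{\operatorname{Pois}}
\allowdisplaybreaks[2]
\title{The rate of convergence for random matching\\ between distinct distributions in two dimensions}
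\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For two independent $n$-point samples from smooth distributions on a flat torus or a convex planar domain, Xu recently determined the expected quadratic matching cost up to an error $O(n^{-1/180}\log n)$. We prove that, up to logarithmic factors, the error is $O(n^{-1})$ on tori and $O(n^{-1/2})$ on domains. The same bounds hold for all smooth costs comparable to squared distance, and in this class the exponent on tori is optimal.

The proof glues together exact solutions of translation-invariant transport problems. Semiconcavity makes the duality gap of the glued potential quadratic in the mismatch between neighboring solutions. On a torus, the terms linear in the mismatch are then removed by a reflection symmetry and an integration by parts in the target masses.
\end{abstract}

\section{Introduction}
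Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be independent samples from distributions $\mu$ and $\nu$ on a surface. Let $M_n(\mu,\nu)$ be the least total squared distance of a perfect matching between them. The \emph{excess matching cost} $\E M_n(\mu,\nu)-nW_2^2(\mu,\nu)$ is $n$ times the bias of the plug-in estimator of $W_2^2(\mu,\nu)$. It grows like $\log n$, and its expansion is now known through the constant term. We study how accurate that expansion is.

\subsection{The mean-cost formula}\label{subsec:formula}
Let $\Omega$ be a flat torus, or the closure of a bounded convex planar domain with piecewise smooth boundary and corner angles in $(0,\pi)$. Let $\mu=p\,dx$ and $\nu=q\,dx$ have strictly positive densities, and assume that the optimal map $T$ from $\mu$ to $\nu$ is a diffeomorphism. Assume also that $p,q,T$ are smooth up to the boundary and that $H=DT$ is uniformly positive definite. On a torus, smoothness and positivity of $p,q$ imply the other conditions.

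Put $dA_H=\sqrt{\det H}\,dx$, $A_H=\int dA_H$, and $\rho_H=p/\sqrt{\det H}$. If $\lambda_j$ are the positive eigenvalues of $-p^{-1}\diver(pH^{-1}\nabla)$, with Neumann conditions on any boundary, put
\[
 h_H=\lim_{t\downarrow0}\Bigl\{\sum_j\frac{e^{-t\lambda_j}}{\lambda_j}-\frac{A_H}{4\pi}\log\frac1t\Bigr\}.
\]
Xu~\cite[Theorem~1]{Xu} proved that, for a universal constant $\beta$,
\begin{equation}\label{eq:formula}
 \E M_n(\mu,\nu)-nW_2^2(\mu,\nu)=\frac{A_H}{2\pi}\log n+A_H\beta+2h_H+\frac1{2\pi}\int_\Omega\log\rho_H\,dA_H+\mathsf R_n
\end{equation}
with $\mathsf R_n=O(n^{-1/180}\log n)$. For uniform sampling on the unit square or unit torus, the exponent obtained there is $1/120$.

\subsection{Main results}
\begin{theorem}[Error in the mean-cost formula]\label{thm:main}
Under the assumptions of Section~\ref{subsec:formula}, there is $C=C(\Omega,p,q)$ such that, for $n\ge3$,
\[
 |\mathsf R_n|\le\begin{cases}Cn^{-1}(\log n)^C&\text{if $\Omega$ is a flat torus},\\[2pt] Cn^{-1/2}(\log n)^C&\text{if $\Omega$ is a convex domain}.\end{cases}
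\]
\end{theorem}

We derive this from a statement about general costs. Let $M$ be a flat torus, or a compact connected planar domain with piecewise smooth boundary and corner angles in $(0,\pi)$. Call a continuous cost $k$ on $M\times M$ \emph{regular} if it is bounded above and below by positive multiples of the squared distance and is smooth near the diagonal. On a domain we require smoothness on all of $M\times M$. For two independent $n$-point samples from the same smooth positive density $\mu$ on $M$, write
\[
 C_n(k)=\E\min_{\sigma\in S_n}\sum_ik(X_i,Y_{\sigma(i)}).
\]

\begin{theorem}[Regular costs]\label{thm:general}
For every regular cost there are constants $a,b,C$ such that, for $n\ge3$, $|C_n(k)-a\log n-b|$ is at most $Cn^{-1}(\log n)^C$ on a torus and at most $Cn^{-1/2}(\log n)^C$ on a domain.

The exponent on tori is optimal. For uniform sampling on $\R^2/\mathbb Z^2$, with distance $d$, there is $c>0$ such that for every large $n$ the error is at least $cn^{-1}\log^2n$ for one of the costs $d^2$ and $d^2+d^4$.
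\end{theorem}

Two questions of sharpness remain open. The lower bound concerns the class of regular costs, and we have none for the quadratic cost alone. On domains we expect a term of order $n^{-1/2}$ from the strip of width $n^{-1/2}$ along the boundary, but we do not prove that such a term is present. We make no attempt to optimize the power of the logarithm.

\subsection{Relation to prior work}
For $\mu=\nu$, formula~\eqref{eq:formula} was predicted in~\cite{CLPS,BCCDS} by linearizing the Monge--Amp\`ere equation. The leading term was proved in~\cite{AST} and refined in~\cite{AG}. For semidiscrete transport on the torus, Goldman, Huesmann, and Otto~\cite{GHO} bounded the next term by $O(\log\log n)$, and Feng and Mordant~\cite{FM} found the limit law of the centered cost. To our knowledge, the rates in~\cite{Xu} are the best previous ones for $\mathsf R_n$. From that paper we use the Dirichlet averaging identity, the reduction to the population dual gap, a few analytic estimates, and the values of the constants in~\eqref{eq:formula}.

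Several of our tools adapt known ideas. For uniform sampling on the torus, displacement bounds like those of Lemma~\ref{lem:disp} come from the linearization theory of~\cite{GHOlin,GH}. Lemma~\ref{lem:slack} is a weighted version of the control of transport maps by a duality gap, as in~\cite{LN,DM}. Covariances in the matching problem are computed by integration by parts in~\cite{FM}, and the weighted graph of Laguerre cells is used in~\cite{KMT,Feng}. The gluing is modeled on two-scale expansions with flux correctors in homogenization~\cite{GNO} and on the IMS localization formula~\cite{Simon}.

\subsection{Key ideas: gluing translation-invariant solutions}
Rescale so that the points have unit density in a region of size $L=\sqrt n$. On a torus we then need the cost per unit area to accuracy $L^{-2}$. The optimal dual potential has size $L$, but after subtracting the solution of the linearized equation, the remainder is polylogarithmic. We glue only these remainders.

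\paragraph{Changing the sample size.}
Remainders from one torus, combined by a partition of unity at scale $L$, give a dual competitor on a torus of another size. The loss is the square of the gradient of the partition, that is, $L^{-2}$. Exchanging the two tori gives the reverse inequality.

\paragraph{Freezing the metric.}
At each point we use the remainder for the constant metric that the cost defines there, computed from the same sample. Remainders at nearby points differ by about $L^{-1}$ in mean square, and we show that the duality gap is of order $L^{-2}$ per unit area. Near a boundary the mismatch is the inverse distance to the boundary, which leads to the rate $n^{-1/2}$.

\subsection{Organization and notation}
Section~\ref{sec:model} introduces a Poisson model. Section~\ref{sec:estimates} states four estimates, which are proved in Appendix~\ref{app:estimates}. Sections~\ref{sec:size} and~\ref{sec:freeze} contain the two gluing arguments, and Section~\ref{sec:final} returns to a fixed sample size. Appendix~\ref{app:linear} collects facts about the linearized problem.

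For a matrix $G$ we write $G[\xi]=\xi\cdot G\xi$. The disc of radius $r$ about $x$ is $B_r(x)$. We write $X\lesssim Y$ or $X=\tO(Y)$ when $|X|\le C(\log L)^CY$, with $C$ depending only on the fixed data. The parameter $L$ is always large.

\section{Reduction to a Poisson model}\label{sec:model}
\subsection{The model}
Diffeomorphisms preserve regularity, so we may assume that $M$ has area one and that $\mu$ is Lebesgue measure. On a torus this is Moser's theorem~\cite{Moser}. On a domain, extend the density to a smooth positive function $p$ on $\R^2$ and use the map $x\mapsto(\int_0^{x_1}p(s,x_2)\,ds,x_2)$.

Let $M_L=LM$, with the cost $L^2k(x/L,y/L)$, again denoted by $k$. The matrix $G(y)=D_x^2k(y,y)$ is uniformly positive definite and satisfies $|D^jG|\le C_jL^{-j}$. From now on,
\[
 \nu=\sum_jw_j\delta_{y_j},\qquad m=\nu(M_L)/|M_L|,\qquad \cE=\OT_k(m\,dx,\nu).
\]
Here $(y_j)$ is a unit-intensity Poisson process on $M_L$, the $w_j$ are independent mean-one exponentials, and $\OT_k$ is the optimal transport cost.

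The averaging identity~\cite[Theorem~2]{Xu} states that the expected cost of matching $n$ independent $\mu$-samples to fixed targets $y_j$ equals $n\E\OT_k(\mu,\sum_jW_j\delta_{y_j})$, where $W$ is uniform on the simplex. Normalized exponentials have this law and are independent of their sum. Hence, with $C_0=0$,
\begin{equation}\label{eq:poisson}
 \E\cE=L^2\,\E C_N(k),\qquad N\sim\Pois(L^2).
\end{equation}

For a function $\psi$, put $\phi(x)=\psi^c(x)=\min_y\{k(x,y)-\psi(y)\}$. Its \emph{slack} and \emph{dual value} are
\[
 S(x,y)=k(x,y)-\phi(x)-\psi(y)\ge0,\qquad \cJ(\psi)=\nu(\psi)+m\int\phi\le\cE .
\]
We normalize optimal pairs by $\int\phi=0$ and $\psi(y)=\min_x\{k(x,y)-\phi(x)\}$. The letter $T$ now denotes an optimal map from $m\,dx$ to $\nu$, and $\xi(x)=Tx-x$ is its displacement.

\subsection{Linear statistics}
A \emph{linear statistic} with deterministic kernel $\kappa$ is $\ell=(\nu-dy)(\kappa)$. It satisfies
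\begin{equation}\label{eq:moments}
 \E\ell_1\ell_2=2\int\kappa_1\kappa_2,\qquad \E\ell_1\ell_2\ell_3=6\int\kappa_1\kappa_2\kappa_3,\qquad |\ell|\lesssim\|\kappa\|_2+\|\kappa\|_\infty .
\end{equation}
By Bernstein's inequality, the last bound holds outside an event of probability $O(L^{-A})$ for every $A$. It applies equally when the marks $w_j$ are replaced by $1$ or $1+w_j$ and the sum is recentered. Our statistics depend on finitely many parameters, such as a point or a constant metric, with polynomial H\"older bounds. By a net argument, the bound holds for all parameters at once on a \emph{good event} of the same probability. In particular, $|m-1|\lesssim L^{-1}$, and every unit disc contains $\tO(1)$ atoms of total mass $\tO(1)$.

Pathwise estimates are understood on the good event. Except in the proof of Lemma~\ref{lem:cov}, our random variables are bounded by polynomials in $L$ and $\nu(M_L)$, so the complement is negligible in expectations.

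\subsection{The linearized problem}
Fix a smooth radial probability density $\varrho$, supported in $B_1(0)$ and positive at $0$. Put $\cL=-\diver(G^{-1}\nabla)$. On a torus $\T$ of size comparable to $L$, define
\begin{equation}\label{eq:f}
 \cL f=\varrho*\nu-m,\qquad\int f=0,\qquad \cQ=\nu(f)-\tfrac12\int G^{-1}[\nabla f].
\end{equation}

Let $\nu_\omega=|\T|^{-1}(\nu-dy)(e^{-i\omega\cdot y})$ for $\omega$ in the dual lattice. We say that the field
\[
 \sum_{\omega\ne0}s(x,\omega)\widehat\varrho(\omega)\nu_\omega e^{i\omega\cdot x}
\]
has \emph{symbol} $s$. Its value at $x$ is a linear statistic. Writing $\|\kappa\|_A$ for the sum of the moduli of the Fourier coefficients of $\kappa$, we have
\[
 \|\kappa\|_\infty\le\|\kappa\|_A=|\T|^{-1}\sum_\omega|s\widehat\varrho|,\qquad\|\kappa\|_2^2=|\T|^{-1}\sum_\omega|s\widehat\varrho|^2.
\]
If $s$ is odd in $\omega$, this value changes sign when $\nu$ is reflected through $x$.

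The usual parametrix expansion of $\cL^{-1}$, after rescaling, shows that $f$ has symbol $a=a_0+a_1+a_2$, where
\begin{equation}\label{eq:symbol}
 a_0=\frac1{G(x)^{-1}[\omega]},\qquad a_1\text{ is odd in }\omega,\qquad |D_x^ja_i|\le C_jL^{-i-j}|\omega|^{-2-i}.
\end{equation}
Since $|\omega|\ge c/L$, the kernel of $f(x)$ is $\tO(1)$. Moreover, $|f|\lesssim L$ and $|D^jf|\lesssim1$ for $j\ge1$.

\section{Estimates on the torus}\label{sec:estimates}
For a function or measure $\lambda$, and for a Lipschitz function $h$, put
\[
 \|\lambda\|_*^2=\int|\lambda|(B_1(x))^2\,dx,\qquad \cN(h)=\int(h^2+|h||\nabla h|).
\]
Replacing the radius $1$ by a radius $\tO(1)$ changes $\|\cdot\|_*$ by a factor $\tO(1)$. Cauchy--Schwarz and the planar Sobolev--Poincar\'e inequality give
\begin{equation}\label{eq:sob}
 \|\lambda\|_1\le CL\|\lambda\|_*,\qquad\|h-\varrho*h\|_2+\|\nabla\varrho*h\|_2\le C\|\nabla h\|_* .
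\end{equation}

\begin{lemma}[The slack controls the gradient]\label{lem:slack}
Let $\psi$ have Lipschitz constant $\tO(1)$ on $\T$, and let $\phi=\psi^c$. There is a function $\fm(x,s)\ge0$, determined by $\phi$ near $x$, such that
\begin{equation}\label{eq:slack}
 s\,|\nabla_xk(x,y)-\nabla\phi(x)|\le S(x,y)+\fm(x,s),\qquad\int\fm(x,|h(x)|)\,dx\lesssim\cN(h).
\end{equation}
The first bound holds for almost every $x$ whenever $|y-x|\lesssim1$ and $0\le s\lesssim1$. The second holds for every Lipschitz $h=\tO(1)$.

Consequently, let $y(x)$ be measurable with $|y(x)-x|\lesssim1$, and put $d=|\nabla_xk(x,y(x))-\nabla\phi(x)|$ and $b=S(x,y(x))$. Then, for such $h$ and some $K\lesssim1$:
\begin{enumerate}
\item[(a)] $\int|h|d\le t^{-1}\int_{\{h\ne0\}}b+tK\cN(h)$ for $0<t\le1$;
\item[(b)] $\|d\|_*^2\lesssim\int b$;
\item[(c)] if $|\nabla h|\le Cd+e$, then $\cN(h)\lesssim\int(b+h^2+e^2)$.
\end{enumerate}
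\end{lemma}

For an optimal pair, define the \emph{remainders} $u=\phi+f$ and $v=\psi-f$.

\begin{lemma}[Displacements and remainders]\label{lem:disp}
For a regular cost on a torus, $\xi,\nabla\phi,\nabla\psi,u$, and $v$ are uniformly $\tO(1)$.
\end{lemma}

The other two estimates concern a \emph{constant metric} $G$, taken from a fixed compact set of positive definite matrices. The cost is then $k_G(x,y)=\frac12G[y-x]$, minimized over lifts, and a subscript $G$ marks the associated objects. We have
\[
 G\xi_G=-\nabla\phi_G,\qquad|\nabla_xk_G(x,y)-\nabla\phi_G(x)|=|G(y-T_Gx)|.
\]
The law of this model is invariant under translations and point reflections, and its good event can be chosen translation invariant. A bound on a spatial integral therefore bounds the expectation at each point.

Since $\int u_G=0$, we have $\E u_G(x)=\E[mu_G(x)]=0$. Duality gives $\cE=\nu(f_G)+\nu(v_G)$, so
\begin{equation}\label{eq:e}
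 \se(\T,G):=\frac{\E(\cE-\cQ)}{|\T|}=\frac{\E\nu(v_G)}{|\T|}+\tfrac12\E G^{-1}[\nabla f_G(0)].
\end{equation}

The \emph{flux} of a plan $\pi$ is the vector measure $J[\pi]=\iint_0^1(y-x)\delta_{x+s(y-x)}\,ds\,d\pi$. Its divergence is the first marginal minus the second. For the optimal plan $\pi_G$, the field $\varrho*J[\pi_G]-G^{-1}\nabla f_G$ has zero divergence and zero mean. Thus there is a unique mean-zero $\sigma_G$ with
\begin{equation}\label{eq:sigma}
 \varrho*J[\pi_G]=G^{-1}\nabla f_G+\nabla^\perp\sigma_G .
\end{equation}

\begin{lemma}[Dependence on the metric]\label{lem:stab}
We have $\|\sigma_G\|_2\lesssim L$. If $|G-G'|\lesssim L^{-1}$, then
\[
 \int S_G(x,T_{G'}x)\,dx+\|T_G-T_{G'}\|_*^2+\cN(u_G-u_{G'})+\|\sigma_G-\sigma_{G'}\|_2^2\lesssim1 .
\]
For any four metrics within $\tO(L^{-1})$ of each other, $\int|u_{G_1}-u_{G_2}|\,|T_{G_3}-T_{G_4}|\lesssim1$.
\end{lemma}

\begin{lemma}[Covariance with linear statistics]\label{lem:cov}
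For a constant metric, let $\mathcal O(x)$ be an entry of $\xi(x)\otimes\xi(x)$, or let $\mathcal O(x)=f(Tx)-f(x)$. Then
\[
 |\E[\mathcal O(x)\,(\nu-dy)(\kappa)]|\lesssim\|\kappa\|_A.
\]
\end{lemma}

\section{Comparing tori of different sizes}\label{sec:size}
Both gluing arguments shift the sources to absorb a difference $g$ of two linearized potentials. If $V=-G^{-1}\nabla g(x)$, then
\begin{equation}\label{eq:shift}
 k_G(x+V,y)-g(y)=k_G(x,y)+\tfrac12G[V]-g(x)-\{g(y)-g(x)-\nabla g(x)\cdot(y-x)\}.
\end{equation}
The next lemma evaluates the polynomial terms produced by such a shift.

\begin{lemma}\label{lem:poly}
Let $\chi$ be deterministic with $|D^j\chi|\le C_jL^{-j}$. Near its support, let $V$ be a field of linear statistics such that the kernels of $V$ and $DV$ satisfy
\begin{equation}\label{eq:V}
 \|\kappa_V\|_\infty+L^{-1}\|\kappa_V\|_2+\|\kappa_{DV}\|_\infty+\|\kappa_{DV}\|_2\lesssim L^{-1}.
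\end{equation}
Then, with $X=\Id+V$,
\[
 \E\,m\!\int\chi(X)\bigl(\tfrac12G[V]-f\bigr)\det DX=\E\!\int\chi\bigl(\tfrac12G[V]+\nabla f\cdot V\bigr)-\E\,m\!\int\chi f+\tO(1).
\]
\end{lemma}
\begin{proof}
We have $|V|\lesssim1$ and $|DV|\lesssim L^{-1}$. Taylor expansion gives
\[
 m\chi(X)\det DX=m\chi+\diver(\chi V)+q_2+\tO(L^{-3}),
\]
where $q_2$ is a quadratic form in $m-1$, $V/L$, and $DV$ with bounded deterministic coefficients. Multiply by $\frac12G[V]-f$. Besides the stated terms and pointwise errors $\tO(L^{-2})$, we obtain only $q_2f$ and $\frac12\{(m-1)\chi+\diver(\chi V)\}G[V]$. Both are cubic in linear statistics. Their expectations are $\tO(L^{-2})$ by~\eqref{eq:moments}, on using the supremum norm for the kernel of $f$, respectively of one factor $V$, and $L^2$ norms for the other two kernels.
\end{proof}

\begin{proposition}[Change of size]\label{prop:size}
Fix a lattice $\Lambda$ and put $\T_L=\R^2/L\Lambda$. There is $\se_\infty(G)$ such that $\se(\T_L,G)=\se_\infty(G)+\tO(L^{-2})$, uniformly in $G$.
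\end{proposition}
\begin{proof}
It suffices to prove $\se(\T,G)\ge\se(\T',G)-\tO(L^{-2})$ for $\T=\T_L$ and $\T'=\T_{L'}$ with $L/2\le L'\le2L$. We can then exchange the tori and sum over dyadic scales. We omit the subscript $G$.

\emph{Coupling.} Fix a small $\delta>0$. Take a finite partition of unity $(\chi_\alpha)$ on $\T$ with $\chi_\alpha\ge0$ supported in $B_{\delta L}(x_\alpha)$ and $|D^j\chi_\alpha|\le C_jL^{-j}$. Then $|\nabla\chi_\alpha|\le C\sqrt{\chi_\alpha}/L$. Identify $B_{4\delta L}(x_\alpha)$ with a disc in $\T'$. Let $\vartheta_\alpha$ be a smooth cutoff at scale $L$, supported in this disc and equal to one on $B_{3\delta L}(x_\alpha)$. Define $\nu_\alpha$ on $\T'$ by keeping each atom $y$ of $\nu$ with probability $\vartheta_\alpha(y)$ and adding an independent marked Poisson process of intensity $1-\vartheta_\alpha$. Then $\nu_\alpha$ has the law of the model on $\T'$, and a subscript $\alpha$ marks its solution.

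Fix $\alpha$. On $B_{2\delta L}(x_\alpha)$ put $g=f-f_\alpha$, $V=-G^{-1}\nabla g$, and $X=\Id+V$. The Green functions $\Gamma,\Gamma'$ of the two tori have the same singularity. Hence, for $j\ge1$, $D^jg(x)$ is a linear statistic of the coupled process with kernel $O(L^{-j})$. In particular, \eqref{eq:V} holds and $|D^jg|\lesssim L^{1-j}$.

The conditional expectation of $D^jg(x)$ given $\nu_\alpha$ has kernel
\[
 \vartheta_\alpha(y)\,D^j(\varrho*\Gamma)(x-y)-D^j(\varrho*\Gamma')(x-y).
\]
This kernel is smooth at scale $L$, so its $A$-norm is $O(L^{-j})$. Lemma~\ref{lem:cov} gives
\begin{equation}\label{eq:covg}
 |\E[\mathcal O_\alpha(x)D^jg(x)]|\lesssim L^{-j}.
\end{equation}
Also $\diver V=m_\alpha-m$, so $m\det DX=m_\alpha+\tO(L^{-2})$.

\emph{The competitor.} Put $\psi=f+\sum_\alpha\chi_\alpha v_\alpha$. Its Lipschitz constant is $\tO(1)$, so the minimum defining $\psi^c(x)$ is attained within some distance $r\lesssim1$ of $x$. Therefore $\psi^c\ge\sum_\alpha I_\alpha$, where
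\[
 I_\alpha(x)=\min_{|y-x|\le r}\bigl\{\chi_\alpha(x)(k(x,y)-f(y))-\chi_\alpha(y)v_\alpha(y)\bigr\}.
\]
Use $f+v_\alpha=g+\psi_\alpha$ and~\eqref{eq:shift}, and let $R(y)$ be the expression in braces in~\eqref{eq:shift}. With $X=X(x)$,
\begin{gather*}
 I_\alpha(X)=\chi_\alpha(X)\bigl\{u_\alpha-f+\tfrac12G[V]\bigr\}(x)+\min_y\{\chi_\alpha(X)S_\alpha(x,y)-\theta(y)\},\\
 \theta(y)=\chi_\alpha(X)R(y)+(\chi_\alpha(y)-\chi_\alpha(X))v_\alpha(y).
\end{gather*}
Within distance $\tO(1)$ of $x$, the Lipschitz constant of $\theta$ is $\tO(\sqrt{\chi_\alpha(x)}/L+L^{-2})$.

We claim that the last minimum is at least $-\theta(T_\alpha x)$ minus an error of expectation $\tO(L^{-2})$. If $\chi_\alpha(x)\lesssim L^{-2}$, this follows from $S_\alpha\ge0$. Otherwise $\chi_\alpha(X)$ is comparable to $\chi_\alpha(x)$, and we apply~\eqref{eq:slack} with a deterministic $s\lesssim1/(L\sqrt{\chi_\alpha(x)})$. The error is $C\chi_\alpha(x)\fm_\alpha(x,s)$. By stationarity its expectation is $\tO(\chi_\alpha(x)s^2)=\tO(L^{-2})$.

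\emph{Expectations.} Taylor expansion gives
\[
 \theta(T_\alpha x)=\tfrac12\chi_\alpha D^2g[\xi_\alpha]+\nabla\chi_\alpha\cdot(\xi_\alpha-V)\,v_\alpha(T_\alpha x)+\tO(L^{-2}).
\]
Change variables by $X$ in $m\int I_\alpha$. Up to $\tO(L^{-2})$, the terms not covered by Lemma~\ref{lem:poly} are
\[
 m_\alpha\chi_\alpha u_\alpha-\tfrac12\chi_\alpha D^2g[\xi_\alpha]-\nabla\chi_\alpha\cdot\xi_\alpha\,v_\alpha(T_\alpha x)+\nabla\chi_\alpha\cdot V\,\{u_\alpha(x)+v_\alpha(T_\alpha x)\}.
\]
The first has mean zero, and so does the third, by reflection through $x$. The second and fourth have mean $\tO(L^{-2})$ by~\eqref{eq:covg}, because
\[
 u_\alpha(x)+v_\alpha(T_\alpha x)=\tfrac12G[\xi_\alpha]-\{f_\alpha(T_\alpha x)-f_\alpha(x)\}.
\]
In Lemma~\ref{lem:poly} we have
\begin{equation}\label{eq:square}
 \tfrac12G[V]+\nabla f\cdot V=\tfrac12G^{-1}[\nabla f_\alpha]-\tfrac12G^{-1}[\nabla f],
\end{equation}
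and $\sum_\alpha\int\chi_\alpha f=0$. Finally, stationarity gives $\E\nu(\chi_\alpha v_\alpha)=|\T'|^{-1}\E\nu_\alpha(v_\alpha)\int\chi_\alpha$. Summing over $\alpha$ and using~\eqref{eq:e}, we obtain
\[
 \E\cE\ge\E\cJ(\psi)\ge\E\cQ+|\T|\,\se(\T',G)-\tO(1).\qedhere
\]
\end{proof}

\section{Freezing the metric}\label{sec:freeze}
If $M$ is a torus, put $\T=M_L$. If $M$ is a domain, fix a lattice $\Lambda$ such that a neighborhood of $M$ embeds in $\R^2/\Lambda$, and put $\T=\R^2/L\Lambda$. In that case $f$ is defined in Section~\ref{subsec:domain}, and $\cQ$ is still given by~\eqref{eq:f}.

\begin{proposition}[Freezing the metric]\label{prop:freeze}
For every regular cost,
\[
 \E(\cE-\cQ)=\int_{M_L}\se(\T,G(z))\,dz+\begin{cases}\tO(1)&\text{on a torus},\\ \tO(L)&\text{on a domain}.\end{cases}
\]
\end{proposition}

Sections~\ref{subsec:glued}--\ref{subsec:gap} treat the torus, and Section~\ref{subsec:domain} treats domains.

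\subsection{The glued potential}\label{subsec:glued}
A subscript $z$ marks the solution for the constant metric $G(z)$ and the same measure $\nu$. In an expression such as $\nabla f_x(x)$, the derivative is taken before the subscript is set equal to $x$. Put
\[
 g_z=f-f_z,\qquad V(x)=-G(x)^{-1}\nabla g_x(x),\qquad X=\Id+V .
\]
The symbol of $V$ is $-G^{-1}\{\nabla a+i\omega(a_1+a_2)\}=O(L^{-1}|\omega|^{-2})$. Thus~\eqref{eq:V} holds, $\|\kappa_V\|_A\lesssim L^{-1}$, and $X$ is a diffeomorphism. By the equation for $f$, the field $\diver V$ has the odd symbol $i\diver_x(a_0G^{-1}\omega)$.

Let $\eta$ be a smooth radial probability density at scale $r$, supported in $B_{2r}(0)$ and at least $cr^{-2}$ on $B_r(0)$. Define
\[
 \psi(y)=f(y)+\int\eta(y-z)v_z(y)\,dz,\qquad\phi=\psi^c,
\]
and let $S$ be the slack of $\psi$. The Lipschitz constant of $\psi$ is $\tO(1)$, independently of $r\ge1$. We can therefore fix $r\lesssim1$ so that all $|\xi_z|$ and $|V|$ are at most $r/4$, and so that the minimum defining $\phi(X(x))$ is attained in $B_{r/2}(x)$.

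For $y=x+\xi\in B_{r/2}(x)$, the identity $f+v_z=g_z+\psi_z$ gives
\begin{equation}\label{eq:decomp}
 k(X(x),y)-\psi(y)=\int\eta(y-z)S_z(x,y)\,dz+\Theta(x,y),
\end{equation}
where
\[
 \Theta(x,y)=-f(x)+k(X(x),y)+\int\eta(y-z)\{u_z(x)-k_z(x,y)-g_z(y)+g_z(x)\}\,dz .
\]
The function $k_z(x,y)+g_z(y)-g_z(x)$ has second $z$-derivatives $\tO(L^{-2})$. Since $\eta$ is even, we may set $z=y$ in it. Expanding $k$ to third order, we get
\begin{equation}\label{eq:Theta}
 \Theta(x,y)=-f(x)+\tfrac12G[V](x)+\int\eta(y-z)u_z(x)\,dz+P_x(\xi,V)-R_x(\xi)+\tO(L^{-2}).
\end{equation}
Here $P_x$ is a deterministic homogeneous cubic polynomial with coefficients $O(L^{-1})$, and
\[
 R_x(\xi)=g_y(y)-g_y(x)-\nabla g_x(x)\cdot\xi .
\]
The error in~\eqref{eq:Theta} has $y$-gradient $\tO(L^{-2})$. By~\eqref{eq:symbol}, $R_x$ and its gradient are $\tO(L^{-1})$.

Hence the Lipschitz constant of $\Theta(x,\cdot)$ is at most $h_x(x)$, where, for a suitable $K\lesssim1$,
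\[
 h_x(\cdot)=K\Bigl(L^{-1}+\int_{B_{3r}(x)}|u_z-u_x|(\cdot)\,dz\Bigr).
\]
For fixed $x$, this is a stationary field. Since $|\nabla(u_z-u_x)|\lesssim|T_z-T_x|+L^{-1}$, Lemma~\ref{lem:stab} gives $\cN(h_x)\lesssim1$. Lemmas~\ref{lem:slack} and~\ref{lem:stab} and stationarity now give, for $z,z'\in B_{3r}(x)$,
\begin{equation}\label{eq:small}
 \E\bigl[h_x(x)^2+\fm_z(x,Ch_x(x))+h_x(x)|T_zx-T_xx|+S_z(x,T_{z'}x)\bigr]\lesssim L^{-2}.
\end{equation}

The integral in~\eqref{eq:decomp} is at least $c$ times the average of $S_z(x,y)$ over $z\in B_{r/2}(x)$. For each such $z$, \eqref{eq:slack} gives
\[
 cS_z(x,y)+\Theta(x,y)\ge\Theta(x,T_xx)-h_x(x)|T_zx-T_xx|-C\fm_z(x,Ch_x(x)).
\]
Averaging in $z$ and minimizing in $y$ bounds $\phi(X(x))$ from below. Evaluating~\eqref{eq:decomp} at $y=T_zx$ bounds it from above. With~\eqref{eq:small}, we conclude that
\begin{equation}\label{eq:value}
 \E|\phi(X(x))-\Theta(x,T_xx)|\lesssim L^{-2},\qquad\E S(X(x),T_zx)\lesssim L^{-2}\quad(z\in B_{3r}(x)).
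\end{equation}

\subsection{The expected dual value}\label{subsec:value}
By~\eqref{eq:value}, $\E\,m\int\phi=\E\,m\int\Theta(x,T_xx)\det DX\,dx+\tO(1)$. Lemma~\ref{lem:poly}, with $\chi=1$, evaluates the first two terms of~\eqref{eq:Theta}. We show that each of the other three contributes $\tO(1)$. In any term of mean absolute size $\tO(L^{-1})$, we may replace $m\det DX$ by $1$. Throughout, $\xi=\xi_x(x)$.

\paragraph{The remainders $u_z$.}
Write $u_z=u_x+(u_z-u_x)$. We have $\E[mu_x(x)]=0$, and reflection through $x$ gives $\E[mu_x(x)\diver V(x)]=0$. Hence $\E[mu_x(x)\det DX]=\tO(L^{-2})$.

The differences contribute $\iint A(x,z)\,dx\,dz$, where
\[
 A(x,z)=\E\bigl[\eta(x-z+\xi_x(x))\,(u_z-u_x)(x)\bigr].
\]
Apply to $A(z,x)$ the point reflection that exchanges $x$ and $z$. This gives
\[
 A(x,z)+A(z,x)=\E\bigl[\{\eta(x-z+\xi_x(x))-\eta(x-z+\xi_z(x))\}(u_z-u_x)(x)\bigr].
\]
The right side is $\tO(L^{-2})$ by Lemma~\ref{lem:stab}. Only pairs with $|x-z|\le3r$ contribute, so the double integral is $\tO(1)$.

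\paragraph{The cubic polynomial.}
It suffices to show that each cubic monomial in $(\xi,V)$ has mean $\tO(L^{-1})$. Monomials of type $\xi\xi\xi$ have mean zero by reflection. Type $\xi\xi V$ is covered by Lemma~\ref{lem:cov}, and type $VVV$ by~\eqref{eq:moments}.

For type $\xi VV$, write $G(x)\xi=\nabla f_x(x)-\nabla u_x(x)$. The first part is covered by~\eqref{eq:moments}. For the second, let $V^x$ be the stationary field obtained by freezing the symbol of $V$ at $x$. Then $V^x(x)=V(x)$ and $|DV^x|\lesssim L^{-1}$. Stationarity gives
\[
 \E[\nabla u_x\,V^x_iV^x_j]=-\E[u_x\nabla(V^x_iV^x_j)]=\tO(L^{-1}).
\]

\paragraph{The term $R_x$.}
For a deterministic vector $\xi$, the symbol of $R_x(\xi)$ is
\[
 a_1(x,\omega)(e^{i\omega\cdot\xi}-1-i\omega\cdot\xi)+\{F(\xi)-F(0)-\nabla F(0)\cdot\xi\},
\]
where $F(\xi)=\{(a_1+a_2)(x+\xi,\omega)-a_1(x,\omega)\}e^{i\omega\cdot\xi}+a_0(x+\xi,\omega)$. Now substitute $\xi=\xi_x(x)$. The contribution of the first summand changes sign under reflection through $x$, so it has mean zero.

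By~\eqref{eq:symbol}, $|D^2F(0)|\le CL^{-2}|\omega|^{-2}$ and $|D^3F|\lesssim L^{-2}(1+|\omega|^{-1})$ on $B_r(0)$. The quadratic Taylor term therefore pairs $\xi\otimes\xi$ with linear statistics of $A$-norm $\tO(L^{-2})$, and Lemma~\ref{lem:cov} applies. The third-order Taylor remainder is $\tO(L^{-2})$ uniformly in $|\xi|\le r$, by~\eqref{eq:moments}. Thus $\E R_x(\xi)=\tO(L^{-2})$.

\medskip
Finally, stationarity gives $\E\nu(\psi-f)=\int|\T|^{-1}\E\nu(v_z)\,dz$. Using~\eqref{eq:e}, and~\eqref{eq:square} with $f_x$ in place of $f_\alpha$, we obtain
\begin{equation}\label{eq:dualvalue}
 \E\cJ(\psi)=\E\cQ+\int\se(\T,G(z))\,dz+\tO(1).
\end{equation}

\subsection{The duality gap}\label{subsec:gap}
It remains to show that $\mathsf g=\cE-\cJ(\psi)\ge0$ has mean $\tO(1)$. Let $\phi^*$ and $T^*$ be an optimal potential and map for $k$. Then
\begin{equation}\label{eq:gapid}
 \mathsf g=m\int S(x,T^*x)\,dx .
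\end{equation}
The plan $\pi_0=\int\eta(y-z)\pi_z\,dz$ has second marginal $\nu$ and first marginal $m\theta\,dx$, where $\theta(x)=\int\eta(T_zx-z)\,dz$. Put $\zeta=(\phi^*-\phi)\circ X$. Integrate the dual constraint for $\phi^*$ against the image of $\pi_0$ under $(x,y)\mapsto(X(x),y)$. This gives
\begin{equation}\label{eq:gap}
 \mathsf g\le\int S(X(x),y)\,d\pi_0+m\int\zeta\,(\det DX-\theta).
\end{equation}
The first term has mean $\tO(1)$ by~\eqref{eq:value}.

Put $h=\zeta-\varrho*\varrho*\zeta$. Apply Lemma~\ref{lem:slack} to $\phi$ with $y(x)=T^*x$, which is allowed by Lemma~\ref{lem:disp}. Then $d=|\nabla(\phi^*-\phi)|$. Part (b), \eqref{eq:sob}, and part (c) applied to $h\circ X^{-1}$ give
\begin{equation}\label{eq:zeta}
 \|\nabla\varrho*\zeta\|_2^2+\cN(h)\lesssim\mathsf g .
\end{equation}
We treat the two parts of $\zeta$ separately.

\paragraph{The smooth part.}
At a point $p$, the difference $\varrho*J[\pi_0](p)-\int\eta(p-z)\,\varrho*J[\pi_z](p)\,dz$ equals $m\iint F_z(x,T_zx)\,dx\,dz$, where
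\[
 F_z(x,y)=\{\eta(y-z)-\eta(p-z)\}(y-x)\int_0^1\varrho(p-x-s(y-x))\,ds .
\]
Since $\int F_z(x,y)\,dz=0$, we may subtract $F_z(x,T_px)$ from the integrand. The difference is therefore
\[
 \tO\Bigl(\int_{B_{4r}(p)}\int_{B_r(p)}|T_zx-T_px|\,dx\,dz\Bigr).
\]
Next, with $\bar\sigma(p)=\int\eta(p-z)\sigma_z(p)\,dz$,
\[
 \int\eta(p-z)\nabla^\perp\sigma_z(p)\,dz=\nabla^\perp\bar\sigma(p)-\int\nabla^\perp\eta(p-z)(\sigma_z-\sigma_p)(p)\,dz .
\]
Also $\int\eta(p-z)G(z)^{-1}\nabla f_z(p)\,dz=(G^{-1}\nabla f+V)(p)+\tO(L^{-1})$. By~\eqref{eq:sigma} and Lemma~\ref{lem:stab},
\begin{equation}\label{eq:flux}
 \varrho*J[\pi_0]=G^{-1}\nabla f+V+\nabla^\perp\bar\sigma+J_0,\qquad\E|J_0(p)|^2\lesssim L^{-2}.
\end{equation}
Taking the divergence gives $m\varrho*\theta=m+\diver(V+J_0)$. On the other hand,
\begin{equation}\label{eq:det}
 \det DX=1+\diver\bigl(V+\tfrac12V\diver V-\tfrac12DV\,V\bigr).
\end{equation}
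Thus $m\varrho*(\det DX-\theta)=\diver J_1$ with $\E\|J_1\|_2^2\lesssim1$. By~\eqref{eq:zeta}, the function $\varrho*\varrho*\zeta$ contributes $\tO(\sqrt{\mathsf g}\,\|J_1\|_2)$ to~\eqref{eq:gap}.

\paragraph{The oscillating part.}
We have $\int|h||\det DX-1|\lesssim\|h\|_2\lesssim\sqrt{\mathsf g}$. Moreover,
\begin{equation}\label{eq:theta}
 \theta(x)-1=\iint\eta(x-z')\{\eta(T_zx-z)-\eta(T_{z'}x-z)\}\,dz\,dz'=\tO\Bigl(\iint_{B_{3r}(x)^2}|T_zx-T_{z'}x|\,dz\,dz'\Bigr).
\end{equation}
For each pair $(z,z')$, apply Lemma~\ref{lem:slack}(a) to $\phi_z$ with $y(x)=T_{z'}x$. As the weight, use $h$ times a cutoff equal to one on $B_{3r}(z)$ and supported in $B_{4r}(z)$. Integrating over $z$ and $z'$ gives
\[
 \int|h||\theta-1|\lesssim t^{-1}Y+t\,\cN(h),\qquad Y=\iiint_{|x-z|\le4r,\ |z-z'|\le6r}S_z(x,T_{z'}x)\,dx\,dz\,dz' .
\]
Lemma~\ref{lem:stab} gives $\E Y\lesssim1$.

Choose $t$, with $t^{-1}\lesssim1$, small enough to absorb $t\cN(h)$ into the left side of~\eqref{eq:gap}. Young's inequality absorbs the terms containing $\sqrt{\mathsf g}$. Hence $\E\mathsf g\lesssim1$. Together with~\eqref{eq:dualvalue}, this proves Proposition~\ref{prop:freeze} on a torus.

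\subsection{Domains}\label{subsec:domain}
Let $\delta(x)$ be the distance to $\partial M_L$, and put $\epsilon=1/(1+\delta)$. Then $\epsilon\ge c/L$ and $\int\epsilon\lesssim L$. Extend $\nu$ to a marked Poisson process $\nu'$ on $\T$, with mean mass $m'$. Objects with subscript $z$ now refer to $\nu'$.

Let $\varrho_y$ be the restriction of $\varrho(\cdot-y)$ to $M_L$, normalized to have mass one, and put $\bar\varrho=\int\varrho_y\,dy$. Let $f$ be the mean-zero Neumann solution of
\[
 \cL f=\int\varrho_y\,d\nu(y)-m\bar\varrho .
\]
The right side equals $\varrho*\nu-m$ where $\delta>2$. Appendix~\ref{app:boundary} proves that
\begin{equation}\label{eq:bdry}
 |\nabla f|\lesssim1\ \text{ on }M_L,\qquad|D^2g_z|\lesssim\epsilon(z)\ \text{ on }B_{10r}(z)\text{ if }\delta(z)\ge100r .
\end{equation}
Thus $|V|\lesssim1$ and $|DV|\lesssim\epsilon$ where $\delta\ge100r$.

Take $r_1\lesssim1$ with $r_1\ge200r$, and a cutoff $\chi$ that vanishes where $\delta\le r_1$ and equals one where $\delta\ge2r_1$. Put
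\[
 X=\Id+\chi V,\qquad\psi(y)=f(y)+\chi(y)\int\eta(y-z)v_z(y)\,dz,\qquad\phi=\psi^c .
\]
For $r_1$ large enough, $|DX-I|\le1/2$, so $X$ is a diffeomorphism of $M_L$. In the \emph{layer} $\{\delta\le3r_1\}$, a quantity that is $\tO(1)$ is also $\tO(\epsilon)$. In particular, $|DX-I|\lesssim\epsilon$ everywhere.

\paragraph{The dual value.}
For $x$ in the layer and $|y-x|\lesssim1$, we have $k(X(x),y)-\psi(y)=-f(x)+\tO(1)$. Outside the layer, \eqref{eq:decomp} holds, and~\eqref{eq:bdry} gives
\[
 \Theta(x,y)=-f(x)+\tfrac12G[V](x)+u_x(x)+\tO(\epsilon(x)+h_x(x)).
\]
Use $S_z\ge0$ for a lower bound on $\phi(X(x))$, and $y=T_zx$ for an upper bound. By~\eqref{eq:small}, outside the layer,
\begin{equation}\label{eq:valuedom}
 \E\bigl|\phi(X(x))+f(x)-\tfrac12G[V](x)-u_x(x)\bigr|+\E S(X(x),T_zx)\lesssim\epsilon(x)\qquad(z\in B_{3r}(x)).
\end{equation}
Formula~\eqref{eq:det}, with $\chi V$ in place of $V$, gives $-\int f\det DX=\int\chi\nabla f\cdot V+\tO(L)$. Now $\E u_x(x)=0$, \eqref{eq:square}, and~\eqref{eq:e} yield~\eqref{eq:dualvalue} with error $\tO(L)$.

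\paragraph{The duality gap.}
Replace $\pi_0$ by the plan
\[
 \widehat\pi=\chi(y)\pi_0+(1-\chi(y))\varrho_y(x)\,dx\,\nu(dy),
\]
whose second marginal is $\nu$. Let $\widehat p$ and $p_\chi$ be the densities of the first marginals of $\widehat\pi$ and $\chi(y)\pi_0$. With $\zeta=(\phi^*-\phi)\circ X$ as before, \eqref{eq:gap} becomes
\[
 \mathsf g\le\int S(X(x),y)\,d\widehat\pi+\int\zeta\,(m\det DX-\widehat p).
\]
The first term has mean $\tO(L)$, by~\eqref{eq:valuedom} and because $S(X(x),y)\lesssim1$ on the support of $\widehat\pi$. For the second, we use the following identity, which holds against all Lipschitz functions on $M_L$:
\[
 \widehat p-m=\diver\bigl(\varrho*J[\chi(y)\pi_0]-G^{-1}\nabla f\bigr)+(p_\chi-\varrho*p_\chi)+m(\bar\varrho-1).
\]
We estimate its three terms.

The proof of~\eqref{eq:flux} involves only constant metrics, so it remains valid on the support of $\chi$. Since $\E\bar\sigma^2\lesssim1$, the field in the first term equals $\chi V+\nabla^\perp(\chi\bar\sigma)$ up to an error of mean square $\tO(\epsilon^2)$. The curl has zero divergence. By~\eqref{eq:det}, $\diver(\chi V)$ cancels $m(\det DX-1)$ up to the divergence of a field of size $\tO(\epsilon)$.

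The second term is the divergence of $\mathsf K*(p_\chi-m')$. Here $\mathsf K$ is the odd radial field, supported in $B_1(0)$, with $\diver\mathsf K=\delta_0-\varrho$. Outside the layer, $p_\chi=m'\theta$. By~\eqref{eq:theta} and Lemma~\ref{lem:stab}, the field $\mathsf K*(p_\chi-m')$ is $\tO(1)$ and has mean absolute value $\tO(\epsilon)$.

For the third term, put $c_y=\int_{M_L}\varrho(x-y)\,dx$, so that $c\le c_y\le1$. Then
\[
 \int\zeta(\bar\varrho-1)=\iint_{M_L^2}\varrho(x-y)(c_y^{-1}-1)(\zeta(x)-\zeta(y))\,dx\,dy .
\]
By the local Poincar\'e inequality, this is at most $C$ times the integral of $|\nabla\zeta|$ over the layer.

Altogether, $|\int\zeta(m\det DX-\widehat p)|\le\int\Upsilon|\nabla\zeta|$ for a function $\Upsilon\ge0$ with $\E\int(\Upsilon+\Upsilon^2)\lesssim L$. Since $\psi$ has Lipschitz constant $\tO(1)$, we have $|y-x|^2\lesssim1+S(x,y)$ for all $x,y$. Also $|\nabla\phi^*|\le C|T^*x-x|$. Hence
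\[
 |\nabla(\phi^*-\phi)|\lesssim1+S(x,T^*x)^{1/2},
\]
and~\eqref{eq:gapid} gives $\int\Upsilon|\nabla\zeta|\lesssim\|\Upsilon\|_1+\sqrt{\mathsf g}\,\|\Upsilon\|_2$. Thus $\E\mathsf g\lesssim L$, which completes the proof of Proposition~\ref{prop:freeze}.

\section{Mean-cost formulas at fixed sample size}\label{sec:final}
Appendix~\ref{app:linear} shows that $\E\cQ=L^2(a'\log L+b')$ for constants $a',b'$, with error $\tO(1)$ on a torus and $\tO(L)$ on a domain. Combine this with~\eqref{eq:poisson} and Propositions~\ref{prop:size} and~\ref{prop:freeze}. For constants $a,b$ depending only on $M$ and $G$, and for $N\sim\Pois(\lambda)$, we obtain
\begin{equation}\label{eq:poisasym}
 \E C_N=a\log\lambda+b+\begin{cases}\tO(\lambda^{-1})&\text{on a torus},\\ \tO(\lambda^{-1/2})&\text{on a domain}.\end{cases}
\end{equation}
In this section, logarithmic factors refer to the sample size.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
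On the unscaled space $M$, put $F(\varsigma)=\OT_k(\varsigma(M)\mu,\varsigma)$. This functional is convex and positively homogeneous. The averaging identity gives $C_n=\E F(\varsigma_n)$, where $\varsigma_n=\sum_{j\le n}w_j\delta_{Y_j}$. Deleting each atom in turn and averaging shows that $C_n/n$ is nonincreasing, as in~\cite[Appendix~C.4]{Xu}. Apply~\eqref{eq:poisasym} with $\lambda=n\pm\sqrt n\log n$ and use Poisson tail bounds. This gives $C_n=a\log n+b+\tO(n^{-1/2})$, which is the claim for domains.

\emph{A convexity estimate on tori.} Put $\Delta_n=C_n-C_{n-1}$. Let $\psi_n$ be the normalized optimal potential for $\varsigma_n$; it is a subgradient of $F$. For an exponential variable $w$ and a Lipschitz function $g$, we have $\E g'(w)=\E g(w)-g(0)$. Hence $\E\psi_n(Y_j)=\Delta_n$ for $j\le n$.

Consider
\[
 A(s)=\E F\Bigl(\sum_{j\le n+1}(w_j+s)\delta_{Y_j}\Bigr),\qquad A_1(s)=\E F\Bigl(s\delta_{Y_{n+1}}+\sum_{j\le n}(w_j+s)\delta_{Y_j}\Bigr).
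\]
The same identity gives $A'=(n+1)(A-A_1)$. Since $A$ is convex, $A-A_1$ is nondecreasing. Therefore
\[
 A(s)-A(0)\ge A_1(s)-A_1(0)\ge s\{n\Delta_n+\E\mu(\psi_n)\}.
\]
Dividing by $s$ and letting $s\downarrow0$ gives $(n+1)\Delta_{n+1}\ge n\Delta_n+\E\mu(\psi_n)$.

We have $\psi_n\ge-\phi_n-C\|\nabla\phi_n\|_\infty^2$ and $\mu(\phi_n)=0$. Apply Lemma~\ref{lem:disp} with $L^2=n$, conditionally on the event $N=n$, whose probability is at least $cn^{-1/2}$. It gives $\E\mu(\psi_n)\ge-\tO(n^{-1})$. Also $\Delta_{n+1}\le C_n/n\lesssim n^{-1}$. Hence
\[
 C_{n+1}-2C_n+C_{n-1}\ge-\tO(n^{-2}).
\]

\emph{Removing the Poisson size.} For some $\kappa\lesssim n^{-2}$, the sequence
\[
 U_j=C_j-a\log(j\vee1)-b+\kappa(j-n)^2
\]
is convex on $[n/2,2n]$. Let $I=\{j:|j-n|\le\sqrt n\log n\}$. By~\eqref{eq:poisasym}, $\E U_{\Pois(j)}=\tO(n^{-1})$ for $j\in I$. Jensen's inequality and Poisson tail bounds then give $U_j\le\bar U$ on $I$, for some $0\le\bar U\lesssim n^{-1}$.

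The sequence $\bar U-U_j$ is nonnegative and concave on $I$. It is therefore at least $(\bar U-U_n)/3$ on the middle half of $I$. Its average under $\Pois(n)$ is $\tO(n^{-1})$, so $\bar U-U_n\lesssim n^{-1}$. Thus $|U_n|\lesssim n^{-1}$, as claimed.

\emph{Optimality.} The costs $d^2$ and $d^2+d^4$ have the same $G$, hence the same $a$ and $b$. Every matching satisfies $\sum d^4\ge(\sum d^2)^2/n$. Jensen's inequality gives
\[
 C_n(d^2+d^4)-C_n(d^2)\ge C_n(d^2)^2/n,
\]
and $C_n(d^2)\sim(\log n)/(2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the population map as $\nabla\Phi$. By~\cite[Section~5.2 and Appendix~D.2]{Xu}, the excess matching cost equals $C_n(k)$ for two samples from $\mu$, where
\[
 k(x,z)=2\{\Phi(x)-\Phi(z)-\nabla\Phi(z)\cdot(x-z)\},
\]
minimized over lifts of $x$ on a torus. The same appendix verifies that $k$ is regular. Theorem~\ref{thm:general} applies, and~\eqref{eq:formula} identifies $a$ and $b$.
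\end{proof}

\appendix
\section{Proofs of the estimates on the torus}\label{app:estimates}
\subsection{Proof of Lemma~\ref{lem:slack}}
The minimum defining $\phi(x)$ is attained within distance $\tO(1)$ of $x$. Hence $|\nabla\phi|\lesssim1$, and $U=C|x|^2-\phi$ is convex on $\R^2$ for a suitable $C$. Define
\[
 \fm(x,s)=Cs^2+\sup_{|e|\le s}\{U(x+e)-U(x)-\nabla U(x)\cdot e\}.
\]
Dual feasibility gives
\[
 \phi(x+e)\le k(x+e,y)-\psi(y)\le\phi(x)+S(x,y)+\nabla_xk(x,y)\cdot e+C|e|^2.
\]
Choosing $e$ of length $s$ in the direction of $\nabla\phi(x)-\nabla_xk(x,y)$ proves the first bound in~\eqref{eq:slack}.

The expression in braces is nonnegative and subharmonic in $e$, and it vanishes at $e=0$. Its supremum over $|e|\le s$ is at most three times its mean on the circle $|e|=2s$. That mean equals
\[
 \frac1{2\pi}\int\log_+\frac{2s}{|z-x|}\,\Delta U(dz).
\]
For $h\ge0$, it follows that $\int\fm(x,h(x))\,dx\le C\int h^2+C\int W\,d(\Delta U)$, where
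\[
 W(z)=\int\log_+\frac{2h(z+e)}{|e|}\,de .
\]
Direct integration gives $\int W=2\pi\int h^2$ and $\int|\nabla W|\le4\pi\int h|\nabla h|$. Thus
\[
 \int W\,d(\Delta U)=4C\int W+\int\nabla W\cdot\nabla\phi\lesssim\cN(h).
\]

For (a), take $s=t|h(x)|$ and integrate. For (b), apply (a) to $h=\mathbf 1_{B_1}*\mathbf 1_{B_1}*d$. This function satisfies $\int hd=\|d\|_*^2$ and $\cN(h)\le C\|d\|_*^2$, so the last term in (a) is absorbed for small $t$. For (c), use $\cN(h)\le\int(h^2+C|h|d+|h|e)$, apply (a), and absorb in the same way.\qed

\subsection{Proof of Lemma~\ref{lem:disp}}
Let $1\le K\lesssim1$ bound $|\nabla f|$ and all masses $\nu(B_1(x))$. Put $D=\|\xi\|_\infty$. To bound $D$, we may assume $D\ge1$.

Peyre's inequality $W_2^2(\lambda,m\,dx)\le4m^{-1}\|\lambda-m\|_{\dot H^{-1}}^2$~\cite{Peyre}, applied to $\lambda=\varrho*\nu$, gives $\cE\le CK^2L^2$. By~\cite[Lemma~C.1]{Xu}, a cost comparable to squared distance satisfies $D^4\le C\cE/m$. Hence $D\lesssim L^{1/2}$, and only the smooth part of $k$ is involved. It follows that $\phi$ is semiconcave and that $\nabla\phi=-G\xi+O(|\xi|^2/L)$. Semiconcavity implies
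\begin{equation}\label{eq:semi}
 \sup_{B_s(x)}|\nabla\phi|\le Cs+Cs^{-2}\int_{B_{2s}(x)}|\nabla\phi| .
\end{equation}
Put $E(s)=\sup_xs^{-2}\int_{B_s(x)}|\xi|^2$.

\emph{Averages of the potential.} Let $D\vee1\le s\le cL$ and $\varrho_s=s^{-2}\varrho(\cdot/s)$. The solution of $\cL\zeta=\varrho_s(\cdot-x_0)-|\T|^{-1}$ satisfies $|D^j\zeta|\le C(s+|x-x_0|)^{-j}$ for $j=1,2$. Test the equation against $m\phi+f$ and use $\nu(\zeta)=m\int\zeta\circ T$. This gives
\[
 \varrho_s*(m\phi+f)(x_0)=m\int(\zeta\circ T-\zeta-\nabla\zeta\cdot\xi)+\nu(\varrho*\zeta-\zeta)+O\Bigl(L^{-1}\int|\nabla\zeta||\xi|^2\Bigr).
\]
Taylor's formula and the evenness of $\varrho$ yield
\begin{equation}\label{eq:avg}
 \|\varrho_s*(m\phi+f)\|_\infty\le C(E(s)+K)\log L .
\end{equation}

\emph{Local energy.} Put $s=AD\log L$ and $r=As$, where $A$ is a large constant. Let $\chi$ be a cutoff equal to one on $B_{2r}(x_0)$ and supported in $B_{3r}(x_0)$. Let $\bar\phi$ be $\phi$ minus its mean on $B_{4r}(x_0)$. Since $\psi\le-\phi$, we have $c|\xi|^2\le\phi-\phi\circ T$. Thus
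\begin{equation}\label{eq:cacc}
 cm\int_{B_r(x_0)}|\xi|^2\le m\int(\chi\circ T-\chi)\bar\phi-(\nu-m\,dx)(\chi\bar\phi).
\end{equation}

By the equation for $f$, every Lipschitz $h$ satisfies $|(\nu-m\,dx)(h)|\le CK\int\sup_{B_2(x)}|\nabla h|\,dx$. With~\eqref{eq:semi} and the Poincar\'e inequality, the last term of~\eqref{eq:cacc} is at most $CKr^2(1+E(r)^{1/2})$.

The first term on the right of~\eqref{eq:cacc} is at most $CE(r)^{1/2}\|\bar\phi\|_{L^2(B_{4r})}$. Comparing $\phi$ with $\varrho_s*\phi$ and using~\eqref{eq:avg}, we get
\[
 r^{-2}\|\bar\phi\|_{L^2(B_{4r})}\le\frac{Cs}rE(r)^{1/2}+CK+\frac{C\log L}rE(s)\le\frac CAE(r)^{1/2}+CK .
\]
The last step uses $E(s)\le CDE(s)^{1/2}\le CDAE(r)^{1/2}$. Take the supremum over $x_0$ in~\eqref{eq:cacc} and fix $A$ large. This gives $E(r)\le CK^2$.

Inequality~\eqref{eq:semi} at a radius $cD$ gives $D^4\le Cr^2E(r)$. Hence $D\le CK\log L$. Now~\eqref{eq:avg} with $s=D\vee1$, together with $|(1-m^{-1})f|\lesssim1$, gives $|u|\lesssim1$. Finally, $\|\nabla\psi\|_\infty\le C\|\nabla\phi\|_\infty$ and $|\psi+\phi|\le C\|\nabla\phi\|_\infty^2$, which bound $\nabla\psi$ and $v$.\qed

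\subsection{Proof of Lemma~\ref{lem:stab}}
Write $T,T'$ for the two maps. Both plans have the same marginals, so
\[
 \int\{S_G(x,T'x)+S_{G'}(x,Tx)\}\,dx=\int\{(k_G-k_{G'})(x,T'x)-(k_G-k_{G'})(x,Tx)\}\,dx .
\]
The right side is $\tO(L^{-1}\|T-T'\|_1)=\tO(\|T-T'\|_*)$. Lemma~\ref{lem:slack}(b) now bounds the first two terms of the statement.

Put $\Sigma_G=m\iint_0^1(1-s)\,\xi\otimes\xi\;\delta_{x+s\xi}\,ds\,dx$. Taylor's formula gives $J[\pi_G]=m\xi\,dx-\diver\Sigma_G$. With~\eqref{eq:sigma}, this becomes
\[
 G^{-1}\nabla(m\varrho*\phi_G+f_G)+\nabla^\perp\sigma_G=-\diver(\varrho*\Sigma_G).
\]
Hence $m\varrho*\phi_G+f_G$ and $\sigma_G$ are obtained from $\varrho*\Sigma_G$ by bounded Fourier multipliers that are Lipschitz in $G$. We have $\|\varrho*\Sigma_G\|_2\lesssim L$ and
\[
 \|\varrho*(\Sigma_G-\Sigma_{G'})\|_2\lesssim\|T-T'\|_*\lesssim1 .
\]
This proves both bounds on $\sigma$.

Next, write
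\[
 \varrho*u_G=m^{-1}(m\varrho*\phi_G+f_G)+(\varrho*f_G-f_G)+(1-m^{-1})f_G .
\]
The last two terms have $G$-derivatives $\tO(1)$. Thus $h=u_G-u_{G'}$ satisfies $\|\varrho*h\|_2\lesssim1$. Also $|\nabla h|\le C|T-T'|+\tO(L^{-1})$, so~\eqref{eq:sob} gives $\|h\|_2\lesssim1$. Lemma~\ref{lem:slack}(c) gives $\cN(h)\lesssim1$. The final assertion follows from Lemma~\ref{lem:slack}(a) with $t=1$.\qed

\subsection{Proof of Lemma~\ref{lem:cov}}
It suffices to treat $\kappa(y)=e^{-i\omega\cdot y}$, uniformly in $\omega$. Put $Z=\int e^{i\omega\cdot x}\mathcal O(x)\,dx$. By stationarity, we must show that $|\E[Z(\nu-dy)(\kappa)]|\lesssim L^2$. Write $\mathcal O(x)=F(x,Tx)$, where $F(x,y)$ is an entry of $(y-x)\otimes(y-x)$ or is $f(y)-f(x)$.

\emph{Integration by parts in the masses.} The Mecke formula~\cite{LP} and the identity
\[
 \int_0^\infty we^{-w}\{g(w)-g(0)\}\,dw=\int_0^\infty(1+w)e^{-w}g'(w)\,dw
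\]
give $\E[Z(\nu-dy)(\kappa)]=\E\dot Z$, up to an exponentially small term from the event $\nu=0$. A dot denotes the derivative in the masses in the direction
\[
 \dot\nu=\sum_j(1+w_j)\kappa(y_j)\delta_{y_j}.
\]
Integrability of $\dot Z$ is checked at the end of the proof.

\emph{Moving the cells.} The sets $T^{-1}(y_j)$ are unions of polygons. For almost every configuration, the values $\psi(y_j)$ are $C^1$ functions of the masses~\cite{KMT}. On an edge between the cells of the lifted sites $y_i$ and $y_j$, put $\tau=G(y_j-y_i)$ and $\mathbf n=\tau/|\tau|$. Write $[\chi]=\chi(y_j)-\chi(y_i)$ for a function $\chi$ on the sites. The edge has normal $\mathbf n$ and moves with normal velocity $-[\dot\psi]/|\tau|$.

Let $\int_{\mathsf E}$ denote integration over all edges, and put $\fe(\chi,\chi')=\int_{\mathsf E}[\chi][\chi']/|\tau|$ and $\bar\chi=\chi\circ T$. Differentiating $m\int\bar\chi=\nu(\chi)$ and the definition of $Z$ gives
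\begin{equation}\label{eq:lin}
 \fe(\chi,m\dot\psi)=\dot\nu(\chi)-\dot m\int\bar\chi,\qquad\dot Z=\int e^{i\omega\cdot x}\dot F(x,Tx)\,dx+\int_{\mathsf E}e^{i\omega\cdot x}\frac{[F][\dot\psi]}{|\tau|}.
\end{equation}
The measure $|\tau|$ on the edges is the divergence of $GT$. Its total mass is $|\T|\operatorname{tr}G$, and by Lemma~\ref{lem:disp} its mass in each unit disc is $\tO(1)$. Cauchy--Schwarz gives, with $\|\chi\|_\fe^2=\int_{\mathsf E}|[\chi]|^2/|\tau|$,
\begin{equation}\label{eq:bv}
 \|D\bar\chi\|_*\lesssim\|\chi\|_\fe,\qquad\|D\bar\chi\|_1\le CL\|\chi\|_\fe .
\end{equation}
The second bound holds for every configuration.

\emph{Comparison with a plane wave.} Let $\zeta=2\kappa/G^{-1}[\omega]$ if $\omega\ne0$, and $\zeta=0$ otherwise. Then $|D^2\zeta|\le C$, so on every edge
\begin{equation}\label{eq:jump}
 [\zeta]/|\tau|=G^{-1}\nabla\zeta\cdot\mathbf n+\tO(1).
\end{equation}
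Consequently, $\fe(\chi,\zeta)=\int\bar\chi\,\cL\zeta+\tO(L\|\chi\|_\fe)$. Put $\chi_0=m\dot\psi-\zeta$. By~\eqref{eq:lin},
\[
 \fe(\chi,\chi_0)=\dot\nu(\chi)-\int(\dot m+\cL\zeta)\bar\chi+\tO(L\|\chi\|_\fe).
\]

On the right, replace $\chi$ and $\bar\chi$ by $\varrho*\bar\chi$. The function $\bar\chi$ equals $\chi(y_j)$ on a set of area $w_j/m$ within distance $\tO(1)$ of $y_j$. The Sobolev--Poincar\'e inequality therefore bounds $|\chi(y_j)-\varrho*\bar\chi(y_j)|$ by $\tO(1+w_j^{-1/2})$ times the mass of $|D\bar\chi|$ in a disc of radius $\tO(1)$ about $y_j$. By~\eqref{eq:bv}, the replacement costs $\tO((L+\mathsf w)\|\chi\|_\fe)$, where $\mathsf w^2=\sum_jw_j^{-1}$.

What remains is $\int G^{-1}\nabla f_0\cdot D\bar\chi$, where $f_0=\dot f-\varrho*\zeta$. Since $\E\dot f=\varrho*\zeta$, the field $\nabla f_0$ is a centered linear statistic with marks $1+w_j$, and $|\nabla f_0|\lesssim1$. Taking $\chi$ to be the complex conjugate of $\chi_0$, we get $\|\chi_0\|_\fe\lesssim L+\mathsf w$. Separating the masses below $L^{-10}$ shows that $\E\mathsf w\lesssim L$.

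\emph{Cancellation of the main term.} Insert $m\dot\psi=\zeta+\chi_0$ into the formula for $\dot Z$. Since $|[F]|\lesssim|\tau|$, the contribution of $\chi_0$ and that of the error in~\eqref{eq:jump} are $\tO(L(L+\mathsf w))$.

The vector $e^{i\omega\cdot x}G^{-1}\nabla\zeta$ is constant in $x$. The periodic function $F(x,Tx)$ has total derivative zero, so
\[
 \int_{\mathsf E}[F]\mathbf n=-\int\nabla_xF(x,Tx)\,dx=0 .
\]
The last equality holds for both choices of $F$, because $\int\xi=\int\nabla f=0$. The main edge term thus vanishes.

The term containing $\dot F$ occurs only for the second choice of $F$. It equals
\[
 \int e^{i\omega\cdot x}\nabla(\varrho*\zeta)\cdot\xi+\tO(L^2),
\]
and this integral vanishes for the same reason. Hence the good event contributes $\tO(L^2)$ to $\E\dot Z$.

\emph{The exceptional event.} In the direction $\dot\nu=\delta_{y_j}$, use~\eqref{eq:lin} with $\chi=\dot\psi$, the global Sobolev--Poincar\'e inequality, and the second bound in~\eqref{eq:bv}. For every configuration this gives $\|\dot\psi\|_\fe\le CL(mw_j)^{-1/2}$. With only one atom, the edge term vanishes. With at least two, $m\ge w_i/|\T|$ for some $i\ne j$, and $\E(w_iw_j)^{-3/4}<\infty$. Thus $\E|\dot Z|^{3/2}\le CL^C$. This justifies the integration by parts, and by H\"older's inequality the exceptional event is negligible.\qed

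\section{The linearized problem}\label{app:linear}
Put $\varrho_2=2\varrho-\varrho*\varrho$. This kernel is even, has compact support, and has integral one.

\subsection{Tori}
By~\eqref{eq:moments},
\[
 \E\cQ=\int|\T|^{-1}\sum_{\omega\ne0}\widehat\varrho_2(\omega)\,a(x,\omega)\,dx .
\]
The odd part $a_1$ contributes nothing. For $a_0$, the integrand is the integral against $\varrho_2$ of the Green function for the constant metric $G(x)$. Near zero, that function is
\[
 -\frac{\sqrt{\det G(x)}}{2\pi}\log\frac{G(x)[y]^{1/2}}L
\]
plus a smooth even function of $y/L$. The integrand is therefore $(2\pi)^{-1}\sqrt{\det G(x)}\log L$, plus a function of $x/L$, plus $O(L^{-2})$.

The sum $|\T|^{-1}\sum a_2(x,\omega)$ converges absolutely and, by scaling, is a function of $x/L$. Since $|\widehat\varrho_2-1|\le C\min(1,|\omega|^2)$, inserting $\widehat\varrho_2$ changes it by $O(L^{-2}\log L)$. Hence $\E\cQ=L^2(a'\log L+b')+\tO(1)$.

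\subsection{Domains}\label{app:boundary}
Let $\Gamma$ be the mean-zero Neumann Green function of $\cL$ on $M_L$. The heat-kernel bounds in~\cite[Lemma~B.4]{Xu} give $|\Gamma(x,y)|\le C(1+|\log(|x-y|/L)|)$. For convex corners, the proof of~\cite[Lemma~B.5]{Xu} gives the estimate
\[
 |\nabla F(x)|\le C\bigl(s^{-1}\sup|F|+s\sup|\cL F|\bigr).
\]
It holds up to the boundary for Neumann solutions $F$ and $s\le cL$, with suprema over a neighborhood of $x$ of radius comparable to $s$. Consequently $|\nabla\Gamma\varrho_y(x)|\lesssim(1+|x-y|)^{-1}$. Now~\eqref{eq:moments} gives $|\nabla f|\lesssim1$. Interior estimates give $|D^jf|\lesssim1$ for $j\ge1$ where $\delta>4$.

\paragraph{The Hessian of $g_z$.}
On $B_{\delta(z)/2}(z)$,
\[
 -\diver(G(z)^{-1}\nabla g_z)=\diver F+m'-m,\qquad F=(G^{-1}-G(z)^{-1})\nabla f .
\]
Each derivative of $F$ at $y$, including $F$ itself, is $\tO((1+|y-z|)/L)$. Cut $F$ off outside $B_{\delta(z)/2}(z)$, and let $g'$ be the corresponding Newtonian potential for the metric $G(z)$. Then $|\nabla g'|\lesssim1$. On $B_{10r}(z)$, the part of $F$ within $20r$ of $z$ contributes $\tO(L^{-1})$ to $D^2g'$, by smoothness. The rest contributes
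\[
 \tO\Bigl(L^{-1}\int_{20r}^{CL}t^{-3}\cdot t\cdot t\,dt\Bigr)=\tO(L^{-1}).
\]
On $B_{\delta(z)/4}(z)$, the function $g_z-g'$ solves a constant-coefficient equation with constant right side and has gradient $\tO(1)$. Its Hessian on $B_{10r}(z)$ is therefore $\tO(1/\delta(z))$. This proves~\eqref{eq:bdry}.

\paragraph{The expansion of $\E\cQ$.}
The function $\bar\varrho-1$ is bounded and supported where $\delta\le2$, a set of area $O(L)$. Thus~\eqref{eq:moments} and the bound on $\Gamma$ give
\[
 \E\cQ=\int_{\delta(y)>10}\int\Gamma(x,y)\varrho_2(x-y)\,dx\,dy+\tO(L).
\]
Write
\[
 \Gamma(x,y)=-\frac{\sqrt{\det G(y)}}{2\pi}\log\frac{G(y)[x-y]^{1/2}}L+\mathsf r(x,y).
\]
Then $\cL\mathsf r(\cdot,y)=\diver F_y-|M_L|^{-1}$ with $|F_y|\le C/L$. The maximum principle gives $|\mathsf r(\cdot,y)|\le C\log(CL/\delta(y))$ on $B_{\delta(y)/2}(y)$. The interior log-Lipschitz estimate then gives $|\mathsf r(x,y)-\mathsf r(y,y)|\lesssim\epsilon(y)$ for $|x-y|\le2$. By scaling, $\mathsf r(y,y)$ is a function of $y/L$, and it grows at most logarithmically at the boundary. Integrating over $y$ yields $\E\cQ=L^2(a'\log L+b')+\tO(L)$.

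\begin{thebibliography}{99}\small
\bibitem{AG} L. Ambrosio and F. Glaudo, Finer estimates on the 2-dimensional matching problem, \emph{J. \'Ec. polytech. Math.} 6 (2019), 737--765.
\bibitem{AST} L. Ambrosio, F. Stra, and D. Trevisan, A PDE approach to a 2-dimensional matching problem, \emph{Probab. Theory Related Fields} 173 (2019), 433--477.
\bibitem{BCCDS} D. Benedetto, E. Caglioti, S. Caracciolo, M. D'Achille, G. Sicuro, and A. Sportiello, Random assignment problems on 2d manifolds, \emph{J. Stat. Phys.} 183 (2021).
\bibitem{CLPS} S. Caracciolo, C. Lucibello, G. Parisi, and G. Sicuro, Scaling hypothesis for the Euclidean bipartite matching problem, \emph{Phys. Rev. E} 90 (2014), 012118.
\bibitem{DM} A. Delalande and Q. M\'erigot, Quantitative stability of optimal transport maps under variations of the target measure, arXiv:2103.05934.
\bibitem{Feng} S. Feng, Fluctuations of the quadratic matching cost on the flat torus: dimensions five and higher, arXiv:2610.14304.
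\bibitem{FM} S. Feng and G. Mordant, Fluctuations of the quadratic matching cost on the flat torus: dimensions two, three and four, arXiv:2609.26597.
\bibitem{GNO} A. Gloria, S. Neukamm, and F. Otto, A regularity theory for random elliptic operators, \emph{Milan J. Math.} 88 (2020), 99--170.
\bibitem{GH} M. Goldman and M. Huesmann, A fluctuation result for the displacement in the optimal matching problem, \emph{Ann. Probab.} 50 (2022), 1446--1477.
\bibitem{GHOlin} M. Goldman, M. Huesmann, and F. Otto, Quantitative linearization results for the Monge--Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{GHO} M. Goldman, M. Huesmann, and F. Otto, Almost sharp rates of convergence for the average cost and displacement in the optimal matching problem, arXiv:2312.07995.
\bibitem{KMT} J. Kitagawa, Q. M\'erigot, and B. Thibert, Convergence of a Newton algorithm for semi-discrete optimal transport, \emph{J. Eur. Math. Soc.} 21 (2019), 2603--2651.
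\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{LN} W. Li and R. H. Nochetto, Quantitative stability and error estimates for optimal transport plans, \emph{IMA J. Numer. Anal.} 41 (2021).
\bibitem{Moser} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.
\bibitem{Peyre} R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1489--1501.
\bibitem{Simon} B. Simon, Semiclassical analysis of low lying eigenvalues, I, \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.
\bibitem{Xu} Y. Xu, Random matching between distinct distributions in two dimensions, arXiv:2610.40509.
\end{thebibliography}
\end{document}
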